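\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\title{Primal-dual orientations and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph drawn in an orientable surface also orients its dual. The \emph{primal-dual orientation problem} asks for an orientation with prescribed indegrees in both graphs. Disser and Matuschke solved it in time $2^g m^{O(1)}$ for $m$-edge graphs drawn in a surface of Euler genus $g$, and left open whether a polynomial dependence on $g$ is possible. We show that the problem is NP-complete, even for drawings of arbitrarily large facewidth with bounded degrees and face lengths, and that an exponential dependence on $g$ is necessary under the Exponential Time Hypothesis. We also improve the running time to $3^{g/2}m^{O(1)}$, and show that on a fixed surface the problem stays polynomial if the dual indegrees are only bounded from above.
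\end{abstract}

\section{Introduction}

An orientation of a graph with prescribed indegrees can be found by one maximum flow computation, and a theorem of Hakimi~\cite{hakimi} describes exactly when it exists. Frank and Gy\'arf\'as~\cite{fg} obtained a similar description for lower and upper bounds on the indegrees. For a graph drawn in a surface, it is natural to constrain the faces as well.

By a \emph{map}, we mean a connected graph $G$, possibly with loops and parallel edges, with a 2-cell drawing in an oriented closed surface. Let $F(G)$ be its set of faces. The \emph{Euler genus} of the map is $2-|V(G)|+|E(G)|-|F(G)|$, which is twice the number of handles. Given an orientation of $G$, the \emph{indegree of a face} $f$ is the number of edges that have $f$ on their left. This is the indegree of $f$ in the dual graph when each dual edge is directed from right to left. For $\alpha:V(G)\to\mathbb{Z}$ and $\beta:F(G)\to\mathbb{Z}$, an \emph{$(\alpha,\beta)$-orientation} is one in which each vertex $v$ has indegree $\alpha(v)$ and each face $f$ has indegree $\beta(f)$. The \emph{primal-dual orientation problem} is to decide whether such an orientation exists.

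Frank proposed this problem for plane graphs and asked for a good characterization of its feasible instances; see~\cite{dm}. Disser and Matuschke~\cite{dm} answered his question, showing that a plane graph has at most one $(\alpha,\beta)$-orientation and that it can be found efficiently. They also extended the algorithm to every fixed surface.

\begin{theorem}[Disser and Matuschke~\cite{dm}]\label{thm-dm}
A map with $m$ edges and Euler genus $g$ has at most $2^g$ $(\alpha,\beta)$-orientations, and they can be listed in time $2^gm^{O(1)}$.
\end{theorem}

They left open whether one such orientation can be found in time polynomial in both $m$ and $g$. They did prove that the problem becomes NP-complete if intervals are prescribed instead of exact values. However, this happens already in the plane, and so it does not explain the role of the genus.

Our main result answers their question in the negative. The \emph{facewidth} of a map is the least number of times a non-contractible closed curve meets the graph (it is infinite for the sphere). Maps of large facewidth are locally planar, and they often inherit properties of plane graphs. For primal-dual orientations, local planarity does not help.

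\begin{theorem}\label{thm-hard}
For every positive integer $w$, the primal-dual orientation problem is NP-complete for maps of facewidth at least $w$, with maximum degree at most $8$, and with all faces of length at most $9$. Moreover, unless the Exponential Time Hypothesis fails, it cannot be solved for such maps in time $2^{o(g)}m^{O(1)}$, where $m$ is the number of edges and $g$ is the Euler genus.
\end{theorem}

In particular, the good characterization requested by Frank does not exist for general maps unless $\mathrm{NP}=\mathrm{coNP}$. Thus, the best one can hope for in Theorem~\ref{thm-dm} is a smaller base of the exponential. An algorithm that lists the solutions cannot achieve this, since all $2^g$ orientations of a map with one vertex and one face have the same indegrees. Nevertheless, the base can be improved.

\begin{theorem}\label{thm-fast}
There exists a deterministic algorithm that, given a map with $m$ edges and Euler genus $g$ and functions $\alpha$ and $\beta$, counts the $(\alpha,\beta)$-orientations (and finds one if it exists) in time $3^{g/2}m^{O(1)}$.
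\end{theorem}

Hence, each handle costs a factor of three rather than four. The proof uses the reduction of Williams~\cite{williams} from quadratic optimization to triangle counting, which Abboud and Kumar~\cite{ak} applied to the closest vector problem with coefficients in $\{0,1\}$. We additionally have to deal with a congruence condition whose modulus may be exponentially large.

Finally, we find a tractable case between Theorem~\ref{thm-dm} and the NP-complete interval version.

\begin{theorem}\label{thm-upper}
There exists an algorithm that, given a map with $m$ edges and Euler genus $g$ and functions $\alpha$ and $\beta$, in time $(2m+1)^gm^{O(1)}$ finds an orientation in which each vertex $v$ has indegree exactly $\alpha(v)$ and each face $f$ has indegree at most $\beta(f)$, or decides that there is none.
\end{theorem}

By reversing all edges, we can replace the upper bounds by lower bounds, and by duality we can exchange the roles of vertices and faces.

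We proceed as follows:
\begin{itemize}
\item In Section~\ref{sec-prelim}, we express the problem as a linear system and recall the facts on homology that we need.
\item In Section~\ref{sec-patterns}, we introduce an abstract version of the problem and show that it is hard even when its constraints form no short cycles.
\item In Section~\ref{sec-real}, we realize the abstract instances by maps and prove Theorem~\ref{thm-hard}.
\item In Sections~\ref{sec-count} and~\ref{sec-upper}, we prove Theorems~\ref{thm-fast} and~\ref{thm-upper}.
\end{itemize}
Section~\ref{sec-final} lists some remaining questions.

\section{Preliminaries}\label{sec-prelim}

\subsection*{Maps}

A \emph{dart} is an edge together with one of its two directions, and $\bar d$ denotes the dart opposite to $d$. An orientation is a choice of one dart for each edge. We represent a map by its \emph{rotation system}, which lists the edge-ends around each vertex in clockwise order. Every rotation system of a connected graph defines a map. Its faces are traced by the following rule: after arriving at a vertex through an edge-end, leave through the next edge-end in clockwise order. Each closed walk obtained in this way has a face on its left. A \emph{corner} is a pair of consecutive edge-ends at a vertex.

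In the definition of facewidth, it suffices to consider curves that meet the graph only in vertices. Subdividing an edge does not change the facewidth.

\subsection*{The linear system}

Fix a reference orientation of a map $G$ with $m$ edges and Euler genus $g$. We identify an orientation with the vector $x\in\{0,1\}^{E(G)}$ such that $x[e]=1$ if and only if $e$ has its reference direction. Let $B$ be the $V(G)\times E(G)$ matrix whose column $e$ is the unit vector of the head of $e$ minus the unit vector of its tail. Let $C$ be the $F(G)\times E(G)$ matrix whose column $e$ is the unit vector of the face to the left of $e$ minus the unit vector of the face to its right.

The indegree of a vertex $v$ in $x$ is $(Bx)[v]$ plus the number of edges with reference tail $v$. The indegree of a face $f$ is $(Cx)[f]$ plus the number of edges that have $f$ on their right in the reference orientation. Hence, we can compute integer vectors $b$ and $c$ such that $x$ is an $(\alpha,\beta)$-orientation if and only if
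\begin{equation}\label{eq-system}
Bx=b\quad\text{and}\quad Cx=c.
\end{equation}
We assume that all values of $\alpha$ and $\beta$ lie between $0$ and $m$; other values either make the instance infeasible or, in Theorem~\ref{thm-upper}, can be replaced by $m$. The following fact explains the bound in Theorem~\ref{thm-dm}.

\begin{observation}\label{obs-dim}
The space $\{x\in\mathbb{Q}^{E(G)}:Bx=0,\ Cx=0\}$ has dimension $g$.
\end{observation}
\begin{proof}
As $G$ and its dual are connected, $B$ and $C$ have ranks $|V(G)|-1$ and $|F(G)|-1$. Each face is bounded by a closed walk, and thus $BC^T=0$. Therefore, the two row spaces are orthogonal, and the dimension is $m-(|V(G)|-1)-(|F(G)|-1)=g$.
\end{proof}

\subsection*{Homology}

A spanning tree of $G$ and a disjoint spanning tree of its dual give mutually dual bases of the homology and cohomology groups. We use this standard fact in the following form; see for example~\cite[Section~2]{bdhl}.

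\begin{observation}\label{obs-hom}
In polynomial time, one can find vectors $z_1,\ldots,z_g$ and $k_1,\ldots,k_g$ in $\{-1,0,1\}^{E(G)}$ such that $Bz_i=0$ for each $i$, and every integer vector $y$ with $By=0$ can be written as
$$y=\sum_{i=1}^g\langle y,k_i\rangle z_i+C^T\pi$$
for some $\pi\in\mathbb{Z}^{F(G)}$.
\end{observation}

\section{Patterns of large girth}\label{sec-patterns}

A map partitions its darts in two ways, by their heads and by the faces on their left. Let us first consider two arbitrary partitions. A \emph{pattern} consists of
\begin{itemize}
\item a finite set $D$ of \emph{darts}, split into pairs $\{d,\bar d\}$ called \emph{edges},
\item a partition $\VV$ of $D$ into classes of size two,
\item a partition $\FF$ of $D$ into classes of size two or three, and
\item an integer \emph{target} $t(P)$ for each class $P$ of $\VV$ and of $\FF$.
\end{itemize}
Classes of different partitions are always treated as distinct objects. A \emph{solution} is a set $X\subseteq D$ that contains exactly one dart of each edge and exactly $t(P)$ darts of each class $P$. We will repeatedly use the fact that a class $\{d,\bar e\}$ with target $1$ expresses the condition that $d\in X$ if and only if $e\in X$.

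The \emph{incidence graph} of the pattern has a node for each edge and a node for each class. For each dart $d$, the node of the edge $\{d,\bar d\}$ is joined to the class of $\VV$ containing $d$ and to the class of $\FF$ containing $d$. Thus, the node of each edge has degree four. When we say that a pattern is \emph{connected}, or speak of its \emph{girth}, we refer to its incidence graph.

\begin{lemma}\label{lemma-sat}
Given a 3-CNF formula with $n\ge 1$ clauses, one can construct in polynomial time a connected pattern with $O(n)$ darts that has a solution if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
We first apply the usual reduction to the one-in-three satisfiability problem of Schaefer~\cite{schaefer}. Let $R(a_1,a_2,a_3)$ be the constraint $a_1+a_2+a_3=1$ on Boolean variables. Introduce new variables $z$ and $z'$ and the constraint $R(z,z,z')$, which forces $z=0$. For each variable $y$ of the formula, introduce a variable $y'$ and the constraint $R(y,y',z)$. Now every literal is represented by a variable. Replace each clause $a_1\vee a_2\vee a_3$ by
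$$R(\neg a_1,p,q),\qquad R(a_2,q,r),\qquad R(\neg a_3,r,s),$$
where $p$, $q$, $r$, and $s$ are new. If $a_1=a_2=a_3=0$, then the outer constraints force $q=r=0$, and the middle one fails. Otherwise, we choose $(q,r)=(0,0)$ if $a_2=1$, $(q,r)=(1,0)$ if $a_2=0$ and $a_1=1$, and $(q,r)=(0,1)$ in the remaining case. Suitable values of $p$ and $s$ then satisfy all three constraints.

The pattern has an edge $\{o,\bar o\}$ for each occurrence $o$ of a variable in a constraint. For a variable with occurrences $o_1,\ldots,o_k$, the partition $\VV$ has the classes $\{o_i,\bar o_{i+1}\}$ with target $1$, where $o_{k+1}=o_1$. For a constraint with occurrences $o_1,o_2,o_3$, the partition $\FF$ has the class $\{o_1,o_2,o_3\}$ with target $1$ and the class $\{\bar o_1,\bar o_2,\bar o_3\}$ with target $2$.

The classes of $\VV$ say that a solution contains either all occurrences of a variable or none. The classes of $\FF$ say that the corresponding truth assignment satisfies all constraints. The pattern is connected, since every constraint is linked to $z$ through shared variables.
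\end{proof}

To eliminate short cycles, we replace each edge by a large network of equalities.

\begin{lemma}\label{lemma-girth}
Let $w$ be a fixed positive integer. Given a connected pattern with dart set $D$, one can construct in polynomial time a connected pattern of girth at least $4w$ with $O(|D|)$ darts and with the same number of solutions.
\end{lemma}
\begin{proof}
Since free groups are residually finite, there exists a finite group $\Gamma$ with generators $\sigma$ and $\tau$ in which no non-empty reduced word of length less than $4w+4$ is trivial. Its Cayley graph has the edges $(x,x\sigma)$ and $(x,x\tau)$ for $x\in\Gamma$, and its girth is at least $4w+4$. Let $y=\sigma^{2w+1}$, and let $Q$ be obtained from the Cayley graph by deleting the edges $(1,\sigma)$ and $(y,y\tau)$. We call $1$, $\sigma$, $y$, and $y\tau$ the \emph{terminals}.

The graph $Q$ is connected, as the first deleted edge lies on a cycle of $\sigma$-edges and the second one on a cycle of $\tau$-edges. Moreover, any two terminals are at distance at least $2w$ in $Q$. For the two ends of a deleted edge, this follows directly from the bound on the girth. Each of the other pairs is joined in the Cayley graph by a non-backtracking walk of length between $2w$ and $2w+2$, which is a shortest path by the same bound.

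For each edge $\{d,\bar d\}$ of the pattern, choose one of its darts to be $d$ and proceed as follows.
\begin{itemize}
\item Replace the edge by edges $\{d_x,\bar d_x\}$ for $x\in\Gamma$.
\item In the old classes of $\VV$, replace $d$ by $d_1$ and $\bar d$ by $\bar d_\sigma$. For each $x\neq 1$, add to $\VV$ the class $\{d_x,\bar d_{x\sigma}\}$ with target $1$.
\item In the old classes of $\FF$, replace $d$ by $d_y$ and $\bar d$ by $\bar d_{y\tau}$. For each $x\neq y$, add to $\FF$ the class $\{d_x,\bar d_{x\tau}\}$ with target $1$.
\end{itemize}
Each new dart lies in exactly one class of each partition. As $Q$ is connected, the added classes say precisely that a solution contains either all darts $d_x$ or all darts $\bar d_x$. Hence, the solutions of the two patterns are in bijection.

In the incidence graph, the node of each old edge is replaced by a copy of $Q$ with every edge subdivided once. Its four incidences are attached to the four distinct terminals. The resulting graph is connected. Each of its cycles either lies in one copy or contains a path in a copy between two distinct terminals, and thus has length at least $4w$.
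\end{proof}

\section{Realizing patterns by maps}\label{sec-real}

We now show that the two partitions of a pattern can be realized by the vertices and faces of a map, once we add edges whose directions are forced.

\begin{lemma}\label{lemma-real}
Let $w$ be a fixed positive integer. Given a connected pattern of girth at least $4w$ with dart set $D$, one can construct in polynomial time a map $G$ and functions $\alpha$ and $\beta$ such that
\begin{itemize}
\item[(a)] $G$ has $O(|D|)$ edges, maximum degree at most $8$, and all faces of length at most $9$,
\item[(b)] the $(\alpha,\beta)$-orientations of $G$ are in bijection with the solutions of the pattern, and
\item[(c)] the facewidth of $G$ is at least $w$.
\end{itemize}
\end{lemma}
\begin{proof}
We first construct a map $G_0$ with vertex set $\VV$. Each edge of the pattern becomes an \emph{active} edge of $G_0$, where the head of a dart is the class of $\VV$ containing it. Order each class of $\FF$ cyclically, and let $s(d)$ be the successor of $d$ in its class. For each $d\in D$, add a \emph{connector} edge $p(d)$ from the head of $d$ to the tail of $s(d)$.

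For each $d\in D$, the following three edge-ends are located at the head of $d$. In this order, they form the \emph{block} of $d$:
\begin{itemize}
\item the final end of $p(s^{-1}(\bar d))$,
\item the head end of $d$, and
\item the initial end of $p(d)$.
\end{itemize}
Every edge-end belongs to exactly one block, and there are two blocks at each vertex. We define the clockwise order at a vertex by concatenating its two blocks. Since the pattern is connected, so is $G_0$, and we obtain a map.

By the face tracing rule, a facial walk continues from $d$ to $p(d)$. The final end of $p(d)$ starts the block of $\overline{s(d)}$, and so the walk next continues to $s(d)$. Therefore, for each class $P=\{d_1,\ldots,d_k\}$ of $\FF$, listed in its cyclic order, the walk
$$d_1,\ p(d_1),\ d_2,\ p(d_2),\ \ldots,\ d_k,\ p(d_k)$$
bounds a face $f_P$, which lies to the left of the darts of $P$. We call these faces \emph{active} and the other faces of $G_0$ \emph{spare}. Both sides of each active edge belong to active faces, and thus the spare faces are bounded by connectors only. Exactly two corners at each vertex belong to spare faces, namely the corners between its blocks.

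Next, we fill in the spare faces. Inside a spare face of length $\ell$, draw $w$ nested cycles of length $\ell$. From each corner of the face, draw a radial path of length $w$ through the corresponding vertices of these cycles. This creates a \emph{collar} consisting of $w$ layers of quadrilaterals. If $\ell\ge 4$, triangulate the innermost face by a zigzag, so that each vertex is incident with at most two diagonals. Let $G_1$ be the resulting map. Finally, let $G$ be obtained from $G_1$ by subdividing each non-active edge once.

The vertices of $G_0$ have degree $8$ in $G$, and all other vertices have degree at most $5$. The face $f_P$ has length $3|P|\le 9$, and all other faces have length at most $8$. The total length of the spare faces is $|D|$, and so $G$ has $O(w|D|)$ edges. Hence, (a) holds.

Let us define
\begin{align*}
\alpha(v)&=\begin{cases}
0&\text{if $v$ is a subdividing vertex,}\\
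6+t(v)&\text{if $v\in\VV$,}\\
\deg v&\text{otherwise,}
\end{cases}\\
\beta(f)&=\begin{cases}
|P|+t(P)&\text{if $f=f_P$ for some $P\in\FF$,}\\
|f|/2&\text{otherwise,}
\end{cases}
\end{align*}
where $|f|$ is the length of $f$ in $G$. The conditions at the subdividing vertices direct both halves of each subdivided edge away from its middle. Such an edge then contributes exactly one to the indegree of each of its ends, and exactly one to the indegree of the face on each of its sides. Consequently, the conditions hold at all vertices outside $\VV$ and at all non-active faces. If $X$ is the set of chosen darts of the active edges, then the remaining conditions say that $|X\cap P|=t(P)$ for each class $P$ of $\VV$ and of $\FF$. Hence, (b) holds.

It suffices to prove (c) for $G_1$. Draw the incidence graph $I$ of the pattern in the surface as follows. The classes of $\VV$ are already vertices. The node of an active edge is placed at its midpoint, and is joined to its ends along the edge. The node of $P\in\FF$ is placed inside $f_P$, and is joined by spokes to the midpoints of the darts of $P$. Each corner of $f_P$ is at an end of a dart of $P$. Since $f_P$ is a disk, any arc across $f_P$ between two corners is homotopic, with its ends fixed, to a walk of length at most four in $I$. The same is true for each connector, as it lies on the boundary of an active face.

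Consider a closed curve $K$ that meets $G_1$ only in vertices, and does so $k<w$ times. If $K$ avoids the vertices of $G_0$, then it lies in one face of $G_0$ and is contractible. Suppose that it contains a vertex of $G_0$. Assign level $0$ to the vertices of $G_0$ and level $i$ to the vertices of the $i$-th nested cycle in each spare face. The levels of consecutive vertices of $K$ differ by at most one, and thus $K$ contains no vertex of level $w$. Hence, $K$ consists of $k$ arcs, each crossing an active face or a quadrilateral of a collar.

Retract the collars onto $G_0$ along the radial paths. An arc in a quadrilateral becomes a path homotopic to a connector or to a point. It follows that $K$ is homotopic to a closed walk in $I$ of length at most $4k<4w$. By the bound on the girth, this walk is contained in a subtree of $I$. Therefore, $K$ is contractible and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
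The problem clearly belongs to NP. Lemmas~\ref{lemma-sat}, \ref{lemma-girth}, and~\ref{lemma-real} transform a 3-CNF formula with $n$ clauses into an equivalent instance that satisfies the stated restrictions. This proves NP-completeness.

The resulting map has $m=O(n)$ edges, and its Euler genus is at most $m$. An algorithm with running time $2^{o(g)}m^{O(1)}$ would thus decide the formula in time $2^{o(n)}$. By the sparsification lemma of Impagliazzo, Paturi and Zane~\cite{ipz}, the Exponential Time Hypothesis excludes algorithms for 3-SAT that are subexponential in the number of clauses.
\end{proof}

\section{Counting the orientations}\label{sec-count}

By Observation~\ref{obs-dim}, a rational solution of (\ref{eq-system}) is determined by $g$ suitably chosen coordinates. We choose them so that the other coordinates depend on them with small coefficients. The argument is the construction of barycentric spanners by Awerbuch and Kleinberg~\cite{awk}.

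\begin{lemma}\label{lemma-coord}
If (\ref{eq-system}) has a rational solution, then in polynomial time one can find a set $Y\subseteq E(G)$ of size $g$ and rational vectors $p$ and $u_e$ for $e\in Y$ such that
\begin{itemize}
\item the solutions of (\ref{eq-system}) are exactly the vectors $p+\sum_{e\in Y}\lambda_eu_e$ with $\lambda\in\mathbb{Q}^Y$,
\item the restriction of each such vector to $Y$ is $\lambda$, and
\item $\|u_e\|_\infty\le 2$ for each $e\in Y$.
\end{itemize}
\end{lemma}
\begin{proof}
The claim is trivial if $g=0$. Otherwise, compute an integer $m\times g$ matrix $Z$ whose columns form a basis of the space from Observation~\ref{obs-dim}. Choose a set $Y$ of $g$ rows that form a non-singular matrix $Z_Y$, and let $u_e$ for $e\in Y$ be the columns of $ZZ_Y^{-1}$.

By Cramer's rule, exchanging $e\in Y$ for $e'\notin Y$ multiplies $|\det Z_Y|$ by $|u_e[e']|$. Perform such exchanges, recomputing the vectors each time, as long as some entry exceeds two in absolute value. The number $|\det Z_Y|$ is a positive integer with polynomially many digits, by Hadamard's inequality. Hence, the process stops after polynomially many steps. Finally, let $p$ be the unique solution of (\ref{eq-system}) that vanishes on $Y$.
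\end{proof}

For a vector $x$, let $q(x)=\sum_{e\in E(G)}x[e](x[e]-1)$. If $x$ is integral, then $q(x)$ is an even non-negative integer, and it is zero exactly when $x\in\{0,1\}^{E(G)}$. Thus, we need to test integrality together with one quadratic condition. The following lemma shows that the former comes at no extra cost.

Let $\omega=2.376$. By a result of Coppersmith and Winograd~\cite{cw}, two $N\times N$ matrices can be multiplied using $O(N^\omega)$ arithmetic operations.

\begin{lemma}\label{lemma-tri}
Let $L_1,L_2,L_3\subseteq\mathbb{Q}^m$ be sets of at most $N\le 2^m$ vectors, each of encoding size $m^{O(1)}$. Let $R_{12}\subseteq L_1\times L_2$, $R_{23}\subseteq L_2\times L_3$, and $R_{31}\subseteq L_3\times L_1$ be given relations. In time $N^\omega m^{O(1)}$, one can count the triples $(x_1,x_2,x_3)$ such that
\begin{itemize}
\item $(x_1,x_2)\in R_{12}$, $(x_2,x_3)\in R_{23}$, $(x_3,x_1)\in R_{31}$, and
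\item $x_1+x_2+x_3$ is integral,
\end{itemize}
and find one if it exists.
\end{lemma}
\begin{proof}
By sorting, split each set $L_i$ into \emph{buckets} of vectors that are congruent modulo $\mathbb{Z}^m$. We say that buckets $A_1\subseteq L_1$, $A_2\subseteq L_2$, and $A_3\subseteq L_3$ are \emph{compatible} if their residues sum to zero. Any two buckets of a compatible triple determine the third one. In particular, all compatible triples can be listed in time $N^2m^{O(1)}$.

Consider a compatible triple, and let $a_i=|A_i|$ and $a=\min(a_1,a_2,a_3)$. Multiply the 0/1 matrix of $R_{12}$ restricted to $A_1\times A_2$ by the matrix of $R_{23}$ restricted to $A_2\times A_3$. The number of required triples in these buckets is the sum of the entries of the product at the positions $(x_1,x_3)$ with $(x_3,x_1)\in R_{31}$. If one of these entries is non-zero, we find $x_2$ by scanning $A_2$.

We compute the product by cutting the matrices into $a\times a$ blocks. The number of operations is
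$$O\bigl(a_1a_2a_3\,a^{\omega-3}\bigr)=O\bigl((a_1a_2+a_2a_3+a_3a_1)N^{\omega-2}\bigr).$$
Since two buckets determine the third one, each of the products $a_1a_2$, $a_2a_3$, and $a_3a_1$ sums to at most $N^2$ over all compatible triples. Hence, we use $O(N^\omega)$ operations in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fast}]
We can assume that (\ref{eq-system}) has a rational solution, and we apply Lemma~\ref{lemma-coord}. Every $(\alpha,\beta)$-orientation has the form $p+\sum_{e\in Y}\lambda_eu_e$ with $\lambda\in\{0,1\}^Y$. If $\|p\|_\infty>2g+1$, then there is no such orientation; hence, suppose that $\|p\|_\infty\le 2g+1$.

Split $Y$ into parts $Y_1$, $Y_2$, and $Y_3$ of size at most $\lceil g/3\rceil$. Let $L_i$ consist of the sums of all subsets of $\{u_e:e\in Y_i\}$, except that we add $p$ to each element of $L_1$. These sets have size at most $N=2^{\lceil g/3\rceil}$, and all entries of their vectors are at most $4g+1$ in absolute value. The $(\alpha,\beta)$-orientations are in bijection with the triples in $L_1\times L_2\times L_3$ whose sum $x$ is integral and satisfies $q(x)=0$.

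For vectors $y$ and $y'$, let $W(y,y')=\lfloor 2q(y)+4\langle y,y'\rangle\rfloor$. For $x=x_1+x_2+x_3$, we have
$$q(x)=q(x_1)+q(x_2)+q(x_3)+2\langle x_1,x_2\rangle+2\langle x_2,x_3\rangle+2\langle x_3,x_1\rangle,$$
and thus
$$2q(x)-3<W(x_1,x_2)+W(x_2,x_3)+W(x_3,x_1)\le 2q(x).$$
If $x$ is integral, then either $q(x)=0$ or $q(x)\ge 2$. Consequently, $q(x)=0$ if and only if the middle sum is at most zero.

On our sets, $W$ takes integer values of absolute value $O(m(g+1)^2)$. Go over the polynomially many triples $(r_{12},r_{23},r_{31})$ of integers in this range whose sum is at most zero. For each of them, apply Lemma~\ref{lemma-tri} with $R_{ij}$ consisting of the pairs on which $W$ equals $r_{ij}$, and add up the results. This counts each $(\alpha,\beta)$-orientation exactly once. The running time is $2^{\omega g/3}m^{O(1)}$, and $\omega/3=0.792<\tfrac12\log_23$.
\end{proof}

\section{Upper bounds on the faces}\label{sec-upper}

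Orientations with given indegrees in a fixed homology class are described by potentials on the faces~\cite{propp}. Chambers, Erickson and Nayyeri~\cite{cen} and Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bdhl} find such potentials by computing shortest paths. The bounds on the faces are not difference constraints, but they have the same monotonicity. We can therefore use the familiar least action argument from chip-firing in place of shortest paths.

We say that an inequality $\langle \ell,\pi\rangle\le r$ is \emph{monotone} if $\ell$ has at most one positive entry and the entries of $\ell$ sum to zero.

\begin{lemma}\label{lemma-mono}
Consider a system of monotone inequalities with integer coefficients, and suppose that any two entries of each of its solutions differ by at most $M$. One can find an integer solution, or decide that none exists, in time polynomial in $M$ and the size of the system.
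\end{lemma}
\begin{proof}
Inequalities with $\ell=0$ can be checked in advance, and each of the others has exactly one positive coefficient. Start with $\pi=0$. As long as some inequality is violated, decrease by one the entry of $\pi$ that has the positive coefficient in it. If an entry drops below $-M$, report that there is no solution. This process has the required running time, and we only need to justify the last step.

Suppose that an integer solution $\pi'$ exists. Adding a constant to all entries preserves the inequalities, and so we can assume that the entries of $\pi'$ lie between $-M$ and $0$. We claim that $\pi\ge\pi'$ throughout the process. Indeed, suppose this holds when we are about to decrease $\pi[f]$ because of an inequality $\langle\ell,\pi\rangle\le r$. If $\pi[f]=\pi'[f]$, then since all other entries of $\ell$ are non-positive, we have $\langle\ell,\pi\rangle\le\langle\ell,\pi'\rangle\le r$, and the inequality is not violated. Hence, $\pi[f]\ge\pi'[f]+1$ and the claim is preserved. In particular, no entry drops below $-M$.
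\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
We seek $x\in\{0,1\}^{E(G)}$ with $Bx=b$ and $Cx\le c$. Using a maximum flow algorithm, find an orientation $x_0$ with $Bx_0=b$; if there is none, we are done. Applying Observation~\ref{obs-hom} to $x-x_0$, we see that every solution has the form $x=u+C^T\pi$, where $\pi$ is integral and
$$u=x_0+\sum_{i=1}^g a_iz_i\quad\text{for some $a\in\{-m,\ldots,m\}^g$.}$$
Conversely, every vector $x$ of this form is integral and satisfies $Bx=b$.

For each of the $(2m+1)^g$ choices of $a$, it remains to find an integer solution $\pi$ of
$$0\le u+C^T\pi\le 1\quad\text{and}\quad CC^T\pi\le c-Cu.$$
The inequalities of the first kind bound the differences of $\pi$ across edges, and so they are monotone. The matrix $CC^T$ is the Laplacian of the dual graph: its rows sum to zero and its off-diagonal entries are non-positive. Thus, the inequalities of the second kind are monotone as well.

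Since $\|u\|_\infty\le gm+1$, the values of a solution on adjacent faces differ by at most $gm+2$. As the dual graph is connected, we can apply Lemma~\ref{lemma-mono} with $M=|F(G)|(gm+2)$.
\end{proof}

\section{Concluding remarks}\label{sec-final}

Assuming the Exponential Time Hypothesis, Theorems~\ref{thm-hard} and~\ref{thm-fast} show that the optimal dependence on the genus is $2^{\Theta(g)}$. They do not determine the constant in the exponent. Our algorithm uses the drawing only through Observation~\ref{obs-dim}, and so it applies to the 0/1 solutions of any integer linear system whose kernel has dimension $g$. A better use of the topology might give a smaller base, or avoid the exponential space that the algorithm needs.

In Theorem~\ref{thm-hard}, the lower bound on the facewidth is an arbitrary constant. We do not know whether the problem remains hard when the facewidth is large compared with the genus.

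Finally, the indegrees of the faces always sum to $m$, and thus the problem of Theorem~\ref{thm-upper} contains the primal-dual orientation problem. By Theorem~\ref{thm-hard}, it is NP-complete when the genus is a part of the input. We leave open whether it is fixed-parameter tractable with respect to the genus.

\end{document}
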